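\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Eigenvalue Bifurcation in Doubly Nonlinear Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dohnal and Romani on bifurcation from a simple isolated eigenvalue in non-self-adjoint problems that are nonlinear in both the unknown function and the spectral parameter. A single contraction replaces the Lyapunov-Schmidt reduction and the two nested fixed point arguments of the original proof. One Lipschitz estimate shows both that the fixed point exists and that it is close to the first iterate, from which the asymptotic expansion is read off. Uniqueness is obtained in a full neighbourhood of the bifurcation point. The same iteration shows that the eigenvalue stays real under $\PT$-symmetry.
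\end{abstract}

\section{Introduction}\label{S:intro}

This paper is concerned with small solutions of
\begin{equation}\label{eq}
L(x,\omega)\varphi:=A\varphi-W(x,\omega)\varphi=f(x,\omega,\varphi),\qquad x\in\R^d,
\end{equation}
in $L^2(\R^d,\C)$. The operator $A$ is closed but need not be self-adjoint, and the potential $W$ is holomorphic in the spectral parameter $\omega$. The nonlinearity $f$ satisfies Lipschitz conditions and behaves like $g_\omega(x)|\varphi|^{1/\alpha}\varphi$ for small $\varphi$. Let $\omega_0$ be a simple isolated eigenvalue of the linear problem, with eigenfunction $\varphi_0$. Under a transversality condition, Dohnal and Romani \cite[Theorem 2.1]{DR}, see also \cite{DRc}, proved that a unique branch bifurcates from $(\omega_0,0)$ and that along it
\begin{equation}\label{exp}
\omega=\omega_0+\eps\nu+\eps^{1+\tau}\sigma,\qquad
\varphi=\eps^\alpha\varphi_0+\eps^{\alpha+1}\phi+\eps^{\alpha+1+\tau}\psi .
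\end{equation}
Here $\nu$ and $\phi$ solve a linear problem, while $\sigma$ and $\psi$ remain bounded as $\eps\to0$. Our aim is a simpler proof of this theorem, for the same class of problems and the same range of $\tau$.

The classical result on simple eigenvalues is due to Crandall and Rabinowitz \cite{CR}. It requires differentiability, which is not assumed of $f$ here. Complex Banach spaces were treated by Ize \cite{Ize}. Dohnal and Siegl \cite{DS} derived expansions for Lipschitz nonlinearities when $\omega$ enters linearly, by a Lyapunov-Schmidt reduction and a fixed point argument for each of the two projected equations. The proof in \cite{DR}, the only one of the general theorem known to us, follows this scheme. It inserts \eqref{exp} into \eqref{eq}, expands $W$ to second order and matches powers of $\eps$. It then solves for $\psi$ as a function of $\sigma$, shows that this function is Lipschitz, and solves for $\sigma$. As remarked there, one could also solve for the pair $(\sigma,\psi)$ at once. Most of the work, however, lies in estimating the remainders created by the ansatz.

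We do not insert \eqref{exp} into the equation. We write $\omega=\omega_0+\mu$ and $\varphi=\eps^\alpha(\varphi_0+v)$, and collect the terms linear in $z=(\mu,v)$ into one invertible operator. This turns \eqref{eq} into a fixed point equation $z=T_\eps(z)$, where $T_\eps$ has the Lipschitz constant $\Oo(r+\eps)$ on a ball of radius $r$. For a fixed small $r$ this gives a unique fixed point, which is of size $\Oo(\eps)$. For $r=\Oo(\eps)$ the same bound shows that the fixed point is $T_\eps(0)+\Oo(\eps^2)$. The expansion therefore follows by evaluating $f$ at the single point $(\omega_0,\eps^\alpha\varphi_0)$.

The tools are classical. Dividing by the amplitude and solving for $\mu$ and $v$ together is the device of \cite{CR}, as is the a priori estimate in our uniqueness step. Our linear operator is a bordered operator of the kind used by Keller \cite{Keller}. Contracting iterations were used to justify perturbation expansions in bifurcation problems by Keller and Langford \cite{KL}. Our contribution is to show that in the setting of \cite{DR} these ideas reduce existence and asymptotics to the two estimates \eqref{Lip} and \eqref{first} below.

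The motivation for \eqref{eq} comes from surface plasmon polaritons (SPPs), which are electromagnetic waves localized at interfaces of dispersive media. Transverse electric SPPs are described by a problem of this form \cite{DR}. The transverse magnetic case leads to a system, for which an analogous theorem was proved by Dohnal and He \cite{DH}; we do not treat it here. In both cases $\omega$ is a frequency and has to be real, which can be ensured by $\PT$-symmetry.

Section \ref{S:bif} contains the assumptions, the theorem and its proof. Section \ref{S:PT} deals with $\PT$-symmetric problems, and Section \ref{S:SPP} records a consequence for transverse electric SPPs.

\section{Bifurcation from a simple eigenvalue}\label{S:bif}

\underline{Notation}: We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2:=L^2(\R^d,\C)$, the latter being linear in its first argument. The span of $u$ is $\langle u\rangle$. Balls in $D(A)$ refer to the graph norm $\|u\|_A:=\|u\|+\|Au\|$. We set $L_0:=L(\cdot,\omega_0)$ and $W_1:=\partial_\omega W(\cdot,\omega_0)$.

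\medskip
The assumptions are those of \cite{DR}. The first two concern $\omega_0$:
\begin{itemize}
\item[(E1)] $0$ is an algebraically simple eigenvalue of $L_0$, with an eigenfunction $\varphi_0$, $\|\varphi_0\|=1$;
\item[(E2)] $0$ is an isolated point of the spectrum of $L_0$.
\end{itemize}
Algebraic multiplicity has its usual meaning \cite[Sec.~III.6.5]{Kato}, the rank of the Riesz projection $P$ at $0$; see Remark \ref{R:simple}. Thus $Pu=\langle u,\varphi_0^*\rangle\varphi_0$ for some $\varphi_0^*\in L^2$. By the spectral decomposition theorem \cite[Theorem III.6.17]{Kato}, the splitting $L^2=\Ran P\oplus\ker P$ reduces $L_0$, and the part of $L_0$ in $\ker P$ is invertible. Hence
\begin{equation}\label{E}
\ker L_0=\langle\varphi_0\rangle,\qquad \Ran L_0=\langle\varphi_0^*\rangle^\perp,\qquad\langle\varphi_0,\varphi_0^*\rangle=1.
\end{equation}
In particular, $\varphi_0^*$ is the normalized eigenfunction of $L_0^*$. We use (E1) and (E2) only through \eqref{E}.

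The remaining assumptions involve positive constants $\delta,\alpha,\beta,\lambda_0,c,K_f$:
\begin{itemize}
\item[(A1)] $A$ is closed and densely defined in $L^2$, and its resolvent set is not empty;
\item[(A2)] $D(A)$ is continuously embedded in $L^\infty(\R^d,\C)$;
\item[(W1)] $W(x,\cdot)$ is holomorphic in $B_\delta(\omega_0)$ for a.e.\ $x$, and $\|W(\cdot,\omega)\|_\infty\le c$ for $\omega\in B_\delta(\omega_0)$;
\item[(Wt)] $\langle W_1\varphi_0,\varphi_0^*\rangle\ne0$.
\end{itemize}
Moreover, for all $\omega,\omega_1,\omega_2\in B_\delta(\omega_0)$, all $u,u_1,u_2\in B_\delta(\varphi_0)\subset D(A)$ and all $\lambda\in(0,\lambda_0)$,
\begin{itemize}
\item[(f1)] $f(\cdot,\omega,\varphi)\in L^2$ whenever $\|\varphi\|_A<\delta$;
\item[(f2)] $\|f(\cdot,\omega_1,\lambda u)-f(\cdot,\omega_2,\lambda u)\|\le K_f\lambda^{\frac1\alpha+1}|\omega_1-\omega_2|$;
\item[(f3)] $\|f(\cdot,\omega,\lambda u_1)-f(\cdot,\omega,\lambda u_2)\|\le K_f\lambda^{\frac1\alpha+1}\|u_1-u_2\|$;
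\item[(f4)] there is a Lipschitz map $B_\delta(\omega_0)\ni\omega\mapsto g_\omega\in L^\infty(\R^d,\C)\setminus\{0\}$ such that, uniformly in $\omega$,
\[
\big\|f(\cdot,\omega,\varphi)-g_\omega|\varphi|^{\frac1\alpha}\varphi\big\|=\Oo\big(\big\||\varphi|^{\frac1\alpha+1+\beta}\big\|\big)\qquad\text{as }\varphi\to0\text{ in }D(A).
\]
\end{itemize}
Finally, we put $h_0:=g_{\omega_0}|\varphi_0|^{1/\alpha}\varphi_0$, which lies in $L^2$ by (A2), and
\[
Z:=D(A)\cap\langle\varphi_0^*\rangle^\perp,\qquad
U_\eta:=\{(\omega,\varphi)\in\C\times D(A):\ |\omega-\omega_0|+\|\varphi\|_A<\eta\}.
\]

\begin{thm}\label{T:main}
Assume (E1), (E2) and (A1)--(f4), and let $0<\tau\le\min\{1,\alpha\beta\}$. Then there are $\eps_0,\eta>0$ with the following properties.
\begin{itemize}
\item[(i)] For each $\eps\in(0,\eps_0)$, problem \eqref{eq} has exactly one solution $(\omega,\varphi)\in U_\eta$ with $\langle\varphi,\varphi_0^*\rangle=\eps^\alpha$. This solution depends continuously on $\eps$.
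\item[(ii)] It has the form \eqref{exp}, where $\nu\in\C$ and $\phi\in Z$ are uniquely determined by
\begin{equation}\label{nuphi}
\nu=-\frac{\langle h_0,\varphi_0^*\rangle}{\langle W_1\varphi_0,\varphi_0^*\rangle},\qquad L_0\phi=h_0+\nu W_1\varphi_0,
\end{equation}
and where $\sigma\in\C$ and $\psi\in Z$ satisfy $\sup_{0<\eps<\eps_0}(|\sigma|+\|\psi\|_A)<\infty$.
\item[(iii)] Every solution in $U_\eta$ with $\varphi\neq0$ has $\langle\varphi,\varphi_0^*\rangle\ne0$.
\end{itemize}
\end{thm}

We make three remarks first. None of them is needed in the proof.

\begin{remark}
Parts (i) and (ii) contain \cite[Theorem 2.1]{DR}. The proof given there yields uniqueness among solutions of the form \eqref{exp} with $(\sigma,\psi)$ in a fixed bounded set, and all of these lie in $U_\eta$ once $\eps$ is small. The uniqueness in all of $U_\eta$, the continuity and (iii) are small additions.
\end{remark}

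\begin{remark}
The exponent $\alpha\beta$ arises only when $f(\cdot,\omega_0,\eps^\alpha\varphi_0)$ is replaced by its leading term. If this term is kept whole, then \eqref{second} below gives, for every $\beta>0$,
\[
\omega=\omega_0-\frac{\langle f(\cdot,\omega_0,\eps^\alpha\varphi_0),\varphi_0^*\rangle}{\eps^\alpha\langle W_1\varphi_0,\varphi_0^*\rangle}+\Oo(\eps^2).
\]
For $f=|\varphi|^2\varphi+|\varphi|^3\varphi$, for instance, this also identifies the term of order $\eps^{3/2}$.
\end{remark}

\begin{remark}\label{R:simple}
In \cite{DR} condition (E1) is expressed as $\ker L_0^2=\ker L_0=\langle\varphi_0\rangle$, and the relations \eqref{E} are then used, starting with the normalization of $\varphi_0^*$. The kernel identity and (E2) alone do not make $\Ran L_0$ closed. The following example shows that the theorem would fail if (E1) meant only this identity.

Let $N$ be the orthogonal sum in $L^2(\R)$ of the Neumann operators $-d^2/dx^2$ on $(n,n+1)$, $n\in\Z$. Its kernel consists of the square integrable functions that are constant on each of these intervals. Take $\varphi_0=2^{-1/2}\mathbf 1_{(-1,1)}$, $W=\omega$, $\omega_0=0$ and $f=2\sgn(x)|\varphi|^2\varphi$. Then $h_0=\sgn(x)\varphi_0$ is a unit vector in $E:=\ker N\ominus\langle\varphi_0\rangle$. Identify $E$ unitarily with $L^2(0,1)$ so that $h_0$ becomes the constant $1$. Let $J$ act as $u\mapsto\int_0^tu$ on $E$ and as zero on $E^\perp$, and set $A=N+J$. On $E$ the operator $J$ is quasinilpotent, and both $J$ and $J^*$ are injective. Hence (E2) holds and $\ker A^2=\ker A=\ker A^*=\langle\varphi_0\rangle$. Also (A1)--(f4) hold, with $\alpha=\frac12$ and $\varphi_0^*=\varphi_0$. If \eqref{exp} held with bounded $\sigma$ and $\psi$, then dividing \eqref{eq} by $\eps^{3/2}$ and letting $\eps\to0$ would give $A\phi=h_0+\nu\varphi_0$. Projecting onto $E$ would give $1\in\Ran J$, which is false.
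\end{remark}

The proof has three steps. We rewrite \eqref{eq} as a fixed point equation, obtain the branch and its expansion from one contraction, and check that every small normalized solution lies in the ball on which the contraction acts.

\begin{proof}[Proof of Theorem \ref{T:main}]
$ $\newline
\textbf{Reformulation.}
Let $X:=\C\times Z$, a Banach space with the norm $\|(\mu,v)\|_X:=|\mu|+\|v\|_A$, and put $V(\mu):=W(\cdot,\omega_0+\mu)-W(\cdot,\omega_0)$. By continuity in $\omega$, for a.e.\ $x$ the bound in (W1) holds for all $\omega$ simultaneously. Cauchy's inequalities therefore give a constant $c_1$ such that, for a.e.\ $x$,
\begin{equation}\label{Cauchy}
|V'(\mu)|\le c_1,\qquad |V'(\mu)-W_1|\le c_1|\mu|\qquad\text{for }|\mu|\le\delta/2 .
\end{equation}
Consider the bounded linear operator
\[
M:X\to L^2,\qquad M(\mu,v):=L_0v-\mu W_1\varphi_0 .
\]
By \eqref{E}, $L_0$ maps $Z$ bijectively onto $\langle\varphi_0^*\rangle^\perp$. Hence, by (Wt), for each $h\in L^2$ the equation $M(\mu,v)=h$ has exactly one solution, namely
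\[
\mu=-\frac{\langle h,\varphi_0^*\rangle}{\langle W_1\varphi_0,\varphi_0^*\rangle},\qquad v=(L_0|_Z)^{-1}(h+\mu W_1\varphi_0).
\]
So $M^{-1}$ exists, and it is bounded by the open mapping theorem. Note that \eqref{nuphi} says precisely that $(\nu,\phi)=M^{-1}h_0$.

The pairs $(\omega,\varphi)\in\C\times D(A)$ with $\langle\varphi,\varphi_0^*\rangle=\eps^\alpha$ correspond one-to-one to the points $z=(\mu,v)\in X$ through
\begin{equation}\label{sub}
\omega=\omega_0+\mu,\qquad\varphi=\eps^\alpha(\varphi_0+v).
\end{equation}
Let $\|z\|_X\le\delta/2$, and let $\eps$ be so small that $\eps^\alpha<\lambda_0$ and $\eps^\alpha(\|\varphi_0\|_A+\delta)<\delta$. Since $L(\cdot,\omega)=L_0-V(\mu)$ and $L_0\varphi_0=0$, equation \eqref{eq} divided by $\eps^\alpha$ reads $Mz=R(z)+F_\eps(z)$, where
\[
R(z):=\big(V(\mu)-\mu W_1\big)\varphi_0+V(\mu)v,\qquad
F_\eps(z):=\eps^{-\alpha}f\big(\cdot,\omega_0+\mu,\eps^\alpha(\varphi_0+v)\big).
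\]
Thus \eqref{eq} is equivalent to
\[
z=T_\eps(z):=M^{-1}\big(R(z)+F_\eps(z)\big).
\]

\medskip\noindent
\textbf{Existence and expansion.}
For $z_j=(\mu_j,v_j)$ with $\|z_j\|_X\le\delta/2$ we have
\[
R(z_1)-R(z_2)=\varphi_0\int_{\mu_2}^{\mu_1}\big(V'(\mu)-W_1\big)\,d\mu+\big(V(\mu_1)-V(\mu_2)\big)v_1+V(\mu_2)(v_1-v_2),
\]
where the integral is taken along the segment. By \eqref{Cauchy} and $V(0)=0$, the $L^2$-norm of this is at most $c_1(\|z_1\|_X+\|z_2\|_X)\|z_1-z_2\|_X$. Assumptions (f2) and (f3) with $\lambda=\eps^\alpha$ give $\|F_\eps(z_1)-F_\eps(z_2)\|\le K_f\eps\|z_1-z_2\|_X$. With $K:=\|M^{-1}\|\max\{c_1,K_f\}$ we obtain
\begin{equation}\label{Lip}
\|T_\eps(z_1)-T_\eps(z_2)\|_X\le K\big(\|z_1\|_X+\|z_2\|_X+\eps\big)\|z_1-z_2\|_X .
\end{equation}
Next, $R(0)=0$, and (f4) at the point $(\omega_0,\eps^\alpha\varphi_0)$ gives $\|F_\eps(0)-\eps h_0\|=\Oo(\eps^{1+\alpha\beta})$, because $\varphi_0\in L^2\cap L^\infty$. Therefore
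\begin{equation}\label{first}
\|T_\eps(0)-\eps(\nu,\phi)\|_X=\Oo(\eps^{1+\alpha\beta}).
\end{equation}

Fix $\rho:=\min\{\delta/2,1/(6K)\}$. Choose $\eps_0\le\rho$ so small that, for $\eps\in(0,\eps_0)$, the above holds and $\|T_\eps(0)\|_X\le\rho/2$. By \eqref{Lip}, $T_\eps$ has the Lipschitz constant $\frac12$ on the closed ball $\|z\|_X\le\rho$, and so maps this ball into itself. By Banach's theorem it has exactly one fixed point $z_\eps$ there, and $\|z_\eps\|_X\le2\|T_\eps(0)\|_X=\Oo(\eps)$. Now \eqref{Lip} with $z_1=z_\eps$ and $z_2=0$ yields
\begin{equation}\label{second}
\|z_\eps-T_\eps(0)\|_X\le K\big(\|z_\eps\|_X+\eps\big)\|z_\eps\|_X=\Oo(\eps^2).
\end{equation}
By \eqref{first}, \eqref{second} and $\tau\le\min\{1,\alpha\beta\}$, the pair
\[
(\sigma,\psi):=\eps^{-1-\tau}\big(z_\eps-\eps(\nu,\phi)\big)
\]
is bounded in $X$. In view of \eqref{sub}, this is the expansion in (ii).

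\medskip\noindent
\textbf{Uniqueness and continuity.}
Let $(\omega,\varphi)\in U_\eta$ be any solution of \eqref{eq}, with $\eta\le\rho/2$ small. Write $\mu=\omega-\omega_0$ and $\varphi=s\varphi_0+w$, where $s=\langle\varphi,\varphi_0^*\rangle$ and $w\in Z$. Then
\[
M(0,w)=L_0\varphi=V(\mu)\varphi+f(\cdot,\omega,\varphi).
\]
By (f4) and (A2), $\|f(\cdot,\omega,\varphi)\|=\Oo(\|\varphi\|_A^{1+1/\alpha})$ uniformly in $\omega$. Together with \eqref{Cauchy} this gives
\[
\|w\|_A\le C\big(\eta+\eta^{1/\alpha}\big)\big(|s|\,\|\varphi_0\|_A+\|w\|_A\big),
\]
with $C$ independent of $\eta$ and of the solution. Fix $\eta$ so small that this implies $\|w\|_A\le\rho|s|/2$. If $s=0$, then $\varphi=0$, which is (iii). If $s=\eps^\alpha$ with $\eps\in(0,\eps_0)$, then $(\mu,w/s)$ is a fixed point of $T_\eps$ of norm at most $\rho$, and so equals $z_\eps$. We decrease $\eps_0$ so that the solutions \eqref{exp} lie in $U_\eta$.

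Finally, the contraction property gives $\|z_{\eps'}-z_\eps\|_X\le2\|M^{-1}\|\,\|F_{\eps'}(z_\eps)-F_\eps(z_\eps)\|$. This tends to $0$ as $\eps'\to\eps$, since by (f3) the map $\varphi\mapsto f(\cdot,\omega,\varphi)$ is continuous on the open set $\eps^\alpha B_\delta(\varphi_0)$. This completes (i).
\end{proof}

\section{Realness of the eigenvalue under $\PT$-symmetry}\label{S:PT}

We now recover \cite[Proposition 3.1]{DR}. As in \cite{DS,DR}, the idea is that the iteration preserves the symmetry. Here there is only one map to check.

\begin{defn}
Let $\B u(x):=\overline{u(-x)}$ and $\omega_0\in\R$. We call \eqref{eq} \textit{$\PT$-symmetric} if $\B$ preserves $D(A)$ and commutes with $A$, and if
\[
\B W(\cdot,\omega)=W(\cdot,\omega),\qquad\B f(\cdot,\omega,\varphi)=f(\cdot,\omega,\B\varphi)
\]
for all real $\omega\in B_\delta(\omega_0)$ and all $\varphi\in D(A)$ with $\|\varphi\|_A<\delta$.
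\end{defn}

In this case $\B$ commutes with $L_0$, so that $\B\varphi_0=e^{2\ri\theta}\varphi_0$ for some $\theta\in\R$. The eigenfunction $e^{\ri\theta}\varphi_0$ is then fixed by $\B$.

\begin{prop}\label{P:PT}
In the setting of Theorem \ref{T:main}, let $\omega_0\in\R$, let \eqref{eq} be $\PT$-symmetric, and let $\B\varphi_0=\varphi_0$. Then $\omega\in\R$ and $\B\varphi=\varphi$ for all $\eps\in(0,\eps_0)$.
\end{prop}

\begin{proof}
Since $\B$ commutes with $L_0$, it preserves $Z=D(A)\cap\Ran L_0$. Hence $\mathcal C(\mu,v):=(\overline\mu,\B v)$ is an isometry of $X$. Taking difference quotients along the real axis gives $\B W_1=W_1$, and so $M\mathcal C=\B M$. If $\mathcal Cz=z$ and $\|z\|_X\le\rho$, then $R(z)$ and $F_\eps(z)$ are fixed by $\B$, and therefore $T_\eps(z)$ is fixed by $\mathcal C$. It follows that $z_\eps=\lim_{n\to\infty}T_\eps^n(0)$ is fixed by $\mathcal C$.
\end{proof}

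\section{Application to transverse electric surface plasmons}\label{S:SPP}

In a layered Kerr medium the profile of a transverse electric SPP satisfies, see \cite[Section 4]{DR},
\begin{equation}\label{TE}
\varphi''+W(x,\omega)\varphi+\Gamma(x,\omega)|\varphi|^2\varphi=0,\qquad\varphi\in H^2(\R,\C).
\end{equation}
This is \eqref{eq} with $A=-d^2/dx^2$ and $f=\Gamma|\varphi|^2\varphi$, and (A1), (A2) hold. Suppose that $\omega\mapsto\Gamma(\cdot,\omega)\in L^\infty(\R,\C)\setminus\{0\}$ is Lipschitz on $B_\delta(\omega_0)$. Then (f1)--(f4) hold with $\alpha=\frac12$, $g_\omega=\Gamma(\cdot,\omega)$ and any $\beta>0$, so that $\tau=1$ is admissible. Because \eqref{TE} is invariant under phase rotations, Theorem \ref{T:main} describes all of its small solutions.

\begin{cor}
Assume in addition (E1), (E2), (W1) and (Wt), and let $(\omega(\eps),\varphi(\eps))$ be the branch of Theorem \ref{T:main}. Every solution of \eqref{TE} with $\varphi\ne0$ that is sufficiently close to $(\omega_0,0)$ in $\C\times H^2(\R,\C)$ equals $(\omega(\eps),e^{\ri\theta}\varphi(\eps))$ for some $\eps\in(0,\eps_0)$ and $\theta\in\R$. In the situation of Proposition \ref{P:PT}, all of these solutions have a real frequency.
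\end{cor}

\begin{proof}
Let the solution lie in $U_\eta$ and satisfy $\|\varphi\|\,\|\varphi_0^*\|<\eps_0^{1/2}$. By (iii), $\langle\varphi,\varphi_0^*\rangle=\eps^{1/2}e^{\ri\theta}$ with $0<\eps<\eps_0$. Now apply (i) to the solution $(\omega,e^{-\ri\theta}\varphi)$.
\end{proof}

\end{document}
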